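# Exact charge-flux crystals at every rational filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weakly interacting spin-1 condensate in a rotating optical flux lattice crystallizes at every rational ratio of vortex density to optical flux density, provided that the lattice is weak and sufficiently anisotropic. The crystals are the only Gross–Pitaevskii ground states in arbitrarily large systems. All their excitations except sound are gapped, and the energy has a logarithmic cusp at each ratio.

---

The Coriolis force acts on neutral atoms as a uniform magnetic field acts on electrons. A superfluid rotating at angular speed $\Omega$ responds by admitting vortices at the Feynman density $n_v=2\Omega/\kappa$, where $\kappa$ is the circulation quantum. A periodic potential introduces a second density, that of its unit cells, and the vortex array must compromise between the two. Rotating optical lattices have been used to pin and nucleate vortices [1], and work on Josephson arrays has long suggested that rational ratios of the two densities are singular [2].

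An optical flux lattice is a periodic spin coupling that winds around the sphere of spin directions [3]. Simula [4] simulated a trapped spinor condensate in a rotating lattice of this kind. He found ordered states and plateaux at four charge-flux ratios, $\nu=2,1,1/2,1/3$, and suggested that the vortex system might be incompressible, with gapped vortex modes. Ordinary lattices have been treated variationally and numerically [5]. The closest analytical approach expands the condensate in the $q$ degenerate band minima that exist at flux $p/q$ [6]. Powell, Barnett, Sensarma and Das Sarma [7] minimized the Hofstadter-model energy within such a periodic ansatz for small $q$, and computed its Bogoliubov spectrum.

Rigorous results on vortex crystals have recently been obtained for the lowest Landau level without a pinning lattice [8]. Staggered vortex lattices in layered superconductors have been derived on a prescribed period cell [9]. A calculation on a fixed cell does not determine the ground state of a large system, because the energy density of a long-wavelength distortion tends to zero as the system grows.

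In this paper we remove the periodic ansatz and treat all denominators. We find the crystals explicitly and prove an energy inequality, uniform in the system size, which excludes every competing state. The same inequality gives the gap and the incompressibility proposed in Ref. [4].

We consider a planar spin-1 gas in the rotating frame, with the trap cancelling the centrifugal potential. In units $\hbar=2m=1$,

$$
H=\mathbf D^2+\eta V-E_0,\qquad \mathbf D=-i\nabla-\Omega x\,\mathbf e_y,\qquad V=-\mathbf S\cdot\mathbf B+\Delta|0\rangle\langle0| ,
$$

$$
\mathbf B=\Big(b_1\cos\frac{\pi x}{a_1},\ b_2\cos\frac{\pi y}{a_2},\ b_3\sin\frac{\pi x}{a_1}\sin\frac{\pi y}{a_2}\Big).\tag{1}
$$

Here $\eta$ is the lattice strength, $\Delta$ raises the $m=0$ state, and $E_0$ is chosen so that the spectrum of $H$ starts at zero. This is the lattice of Ref. [4] with independent amplitudes and periods. For positive $b_i$ the field vanishes nowhere, so its winding is unchanged.

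Let $\varepsilon>0$ be the chemical potential measured from $E_0$. Let $g>0$ and $g_s=\gamma g$ be the density and spin couplings. After dividing the order parameter by $\sqrt{\varepsilon/g}$, the grand potential is proportional to

$$
F[\psi]=\int\psi^\dagger(H-\varepsilon)\psi+\frac\varepsilon2\,U(\psi),\qquad U=|\psi|^4+\gamma|\psi^\dagger\mathbf S\psi|^2 .\tag{2}
$$

We assume $|\gamma|\le1/3$. Then $U\ge\frac23|\psi|^4$ and $U$ is convex. Indeed, along a direction $\psi'$ the second derivative of $|\psi|^4$ is at least $4|\psi|^2|\psi'|^2$, while that of $|\psi^\dagger\mathbf S\psi|^2$ has modulus at most $12|\psi|^2|\psi'|^2$.

With the flux density $1/(2a_1a_2)$ used in Ref. [4], the charge-flux ratio is

$$
\nu=\Omega a_1a_2/\pi=2p/q,\qquad \gcd(p,q)=1 .
$$

We use Cartesian spin components, $(S_i)_{jk}=-i\epsilon_{ijk}$, so that $|0\rangle=|z\rangle$. Put $\tau_1\psi=e^{i\Omega a_1y}\psi(x-a_1,y)$ and $\tau_2\psi=\psi(x,y-a_2)$. The energy is invariant under

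$$
T_1=\mathrm{diag}(1,-1,1)\,\tau_1,\qquad T_2=\mathrm{diag}(-1,1,1)\,\tau_2,
$$

$$
I\psi=\psi(-\mathbf r),\qquad \Theta\psi=\mathrm{diag}(-1,-1,1)\,\bar\psi(x,-y).
$$

The operators $T_1$ and $T_2$ commute up to a primitive $q$th root of unity. Their $q$th powers generate commuting translations $T_{\mathbf R}$ by the lattice $\Gamma=qa_1\mathbb Z\times qa_2\mathbb Z$. We call a state *periodic* if these translations fix it. We minimize $F$ on the torus $\mathbb T=\mathbb R^2/L\Gamma$, that is, among all states fixed by $T_1^{qL}$ and $T_2^{qL}$, where $L$ is any positive integer.

To vary the number of vortices we replace $\mathbf D$ by $\mathbf D-\mathbf A_\delta$, with $\mathbf A_\delta=\delta(-y,x)/2$ and $\delta|\mathbb T|\in2\pi\mathbb Z$, and adjust the magnetic boundary conditions accordingly. This changes $\Omega$ to $\Omega+\delta$ at fixed chemical potential. We write $\mathcal E(\delta)$ for the minimal energy per unit area.

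**Theorem.** *There is an absolute constant $\nu_*$ with the following property. Let $\nu=2p/q$ be any rational number with $\nu a_1/a_2\ge\nu_*$, and let $\Delta\ge b_1>0$. Let $b_2,b_3,\eta,\varepsilon$ be positive and sufficiently small, chosen in this order. Then the following hold, with thresholds and constants $c,C>0$ independent of $L$.*

*(i) For every $L$, the minimizers of $F$ are the same periodic states $u_\lambda$, up to a constant phase. There are $q$ of them if $q$ is even or $q=1$, and $2q$ otherwise. Each is fixed up to a phase by $T_1T_2^r$, where $r=q/2$ for even $q$ and $2pr\equiv\pm1\pmod q$ for odd $q$. In the limit of the small parameters they are proportional to*

$$
\sum_{j\in\mathbb Z}f_j\,\mathbf s_j\,e^{i\Omega a_1jy-\Omega(x-ja_1)^2/2},\qquad \mathbf s_j=\sin\alpha\,|z\rangle-i(-1)^j\cos\alpha\,|y\rangle ,\tag{3}
$$

$$
f_j=\exp\big[i\pi m\,j(j-q)/q+2\pi i\,lj/q\big],\qquad l=0,\dots,q-1 .\tag{4}
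$$

*Here $m=q/2$ for even $q$ and $m=(q\pm1)/2$ for odd $q$. The angle is given by $\tan2\alpha=2\tilde b_1/\Delta$, where $\tilde b_i=b_ie^{-\pi^2/(4\Omega a_i^2)}$.*

*(ii) At each Bloch momentum $\mathbf k\ne0$ in the Brillouin zone of $\Gamma$, the Bogoliubov frequencies of $u_\lambda$ are real. The positive ones, $\omega_1\le\omega_2\le\dots$, satisfy*

$$
\omega_1\ge c\sqrt\varepsilon\,|\mathbf k|,\qquad \omega_1\le C\sqrt\varepsilon\,|\mathbf k|\ \text{ if }|\mathbf k|\le\sqrt\varepsilon,\qquad \omega_2\ge c\,\varepsilon .
$$

*(iii) For sufficiently small $\delta\ne0$, with constants that may now depend on $\varepsilon$,*

$$
c|\delta|\ln\frac1{|\delta|}\le\mathcal E(\delta)-\mathcal E(0)\le C|\delta|\ln\frac1{|\delta|}.\tag{5}
$$

*The lower bound holds on every admissible torus. The upper bound holds once $L$ is large enough for the given $\delta$.*

Square cells thus support every rational $\nu\ge\nu_*$, and elongated cells support the smaller ratios. One lattice can be chosen to serve any finite list of ratios as $\Omega$ is varied. The ratios of Ref. [4] are the cases $p=1$, $q=1,2,4,6$.

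The proof passes through two properties of the bottom of the spectrum. Let $\mathfrak h$ be the space of periodic states, with the cell-averaged scalar product. On $e^{i\mathbf k\cdot\mathbf r}\mathfrak h$ the Hamiltonian acts as $h(\mathbf k)=h_0+2\mathbf k\cdot\mathbf D+k^2$. Let $K=\ker h_0$, and let $P$ project onto $K$. Let $N(u)$ be the cell average of $U(u)/2$, and let $G=N-\|\cdot\|^2$ restricted to $K$.

**(A)** $K\ne0$, and $h(\mathbf k)\ge ck^2$ throughout the Brillouin zone.

**(B)** The minimizers of $G$ form finitely many phase circles, and the Hessian is positive transverse to each. Symmetries of $F$ permute the circles transitively, and each circle is preserved by a symmetry whose spatial part is a half-turn.

We verify these first. The later argument uses nothing else about the lattice.

For (A), start in the lowest Landau level, whose orbitals are $e^{i\Omega x_0y-\Omega(x-x_0)^2/2}$. There the first two components of $\mathbf B$ act as $\tilde b_1C_1$ and $\tilde b_2C_2$. Here $C_1=\cos(\pi x_0/a_1)$, and $C_2$ is the mean of the two shifts of $x_0$ by $\pm\pi/(\Omega a_2)$. For $b_3=0$, an eigenvector of the projected $V$ with eigenvalue $E\neq0$ satisfies

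$$
E\psi_x=-i\tilde b_2C_2\psi_z,\qquad E\psi_y=i\tilde b_1C_1\psi_z,\qquad E(E-\Delta)\psi_z=(\tilde b_1^2C_1^2+\tilde b_2^2C_2^2)\psi_z .\tag{6}
$$

The lowest $E$ corresponds to the largest eigenvalue of the last operator.

We have $4C_i^2=2+Z_i+Z_i^\dagger$, where $Z_1=e^{2\pi ix_0/a_1}$ and $Z_2$ shifts $x_0$ by $qa_1/p$. These unitaries commute up to $e^{2\pi iq/p}$, and $Z_1^p=\tau_2^{-q}$, $Z_2^p=\tau_1^q$. At fixed Bloch angles $Z_i^p=e^{i\vartheta_i}$ we therefore obtain $q$ copies of a $p\times p$ Harper matrix. With $\beta_i=\tilde b_i^2/4$, Chambers' relation [10] reads

$$
\det\Big[\Lambda-\sum_i\beta_i(Z_i+Z_i^\dagger)\Big]=\mathcal P(\Lambda)+2\sum_i\beta_i^p(1-\cos\vartheta_i),
$$

where the polynomial $\mathcal P$ does not depend on the angles.

At $\vartheta=0$ the operator $Z_2$ is a cyclic shift in the eigenbasis of $Z_1$. By Perron–Frobenius, the largest root $\Lambda_0$ of $\mathcal P$ is simple. For $\vartheta\neq0$ the determinant is positive on $[\Lambda_0,\infty)$, and $\mathcal P'(\Lambda_0)>0$. Hence the largest eigenvalue has a unique maximum at $\vartheta=0$, and this maximum is quadratic.

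Now take $b_3$ and then $\eta$ small. The Landau gap reduces each Bloch problem to a finite matrix, equal to $\Omega-E_0+\eta\,[V_{\rm proj}(\mathbf k)+O(\eta)]$, with an error smooth in $\mathbf k$. The algebra of $T_1,T_2$ forces every multiplicity to be a multiple of $q$. Near $\mathbf k=0$ the lowest level therefore remains a single smooth $q$-fold level, and it changes little in the $C^2$ norm. It is even in $\mathbf k$ because of $I$, so its minimum stays at zero. This proves (A), with $\dim K=q$.

For (B), let $\eta$, $b_3$ and $b_2$ tend to zero in turn. The largest Harper eigenvalue at $\vartheta=0$ remains simple at $b_2=0$, where its eigenvector has $Z_1=1$. By (6), $K$ converges in $H^1$ to the space of functions (3) with arbitrary coefficients $f_{j+q}=f_j$. These are rows of Landau orbitals, as in Abrikosov's construction [11].

The only nonzero spin matrix elements are $\mathbf s_j^\dagger S_x\mathbf s_{j+n}=(-1)^j\sin2\alpha$ for even $n$. The overlap $\mathbf s_j^\dagger\mathbf s_{j+n}$ is $1$ for even $n$ and $-\cos2\alpha$ for odd $n$. The integral over $y$ conserves the sum of row indices, and the integral over $x$ is Gaussian. After rescaling $f$ and $G$ we obtain

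$$
G=\frac12\sum_{j\bmod q}\ \sum_{n,n'\in\mathbb Z}U_{nn'}\,t^{n^2+n'^2}\bar f_j\bar f_{j+n+n'}f_{j+n}f_{j+n'}-\sum_{j\bmod q}|f_j|^2,\qquad t=e^{-\pi\nu a_1/(2a_2)} .
$$

Here $U_{nn'}=\cos^22\alpha$ for odd $n$, and $U_{nn'}=1+(-1)^{n'}\gamma\sin^22\alpha$ for even $n$. Our assumptions give $U_{00}\ge2/3$, $U_{11}\ge1/5$ and $|U_{nn'}|\le4/3$. We show that $G$ can be minimized exactly when $t$ is below an absolute constant, which defines $\nu_*$. The case $q=1$ is immediate, so let $q\ge2$.

Write $f_j=\rho_je^{i\theta_j}$ and $\theta_{j+1}-2\theta_j+\theta_{j-1}=\pi+\sigma_j$. The only constraint on the angles is $\sum_j\sigma_j\equiv q\pi\pmod{2\pi}$. Each admissible set of angles comes from $q$ phase patterns, up to a constant, and these differ by $2\pi lj/q$. The phase of the $(n,n')$ term is, up to sign, a sum of $|nn'|$ of the angles $\pi+\sigma_j$. Thus

$$
G=\sum_j\Big[\tfrac12U_{00}\rho_j^4-\rho_j^2+t(U_{10}+U_{01})\rho_j^2\rho_{j+1}^2-2t^2U_{11}\rho_{j-1}\rho_j^2\rho_{j+1}\cos\sigma_j\Big]+G' .\tag{7}
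$$

For bounded $\rho_j$, the Gaussian weights give two bounds on the remainder, both uniform in $q$. Its Hessian has norm $O(t^4)$, and changing at most three variables changes $G'$ by $O(t^4)$.

Consider a minimizer. The Euler–Lagrange equation at the largest amplitude gives $(U_{00}-Ct)\rho_{\max}^2\le1$. Varying a single $f_j$ then shows that $\rho_j^2=U_{00}^{-1}+O(\sqrt t)$ for every $j$. For $q\ge3$, vary any three angles while fixing their sum. By (7), the sum of their cosines must be within $O(\sqrt t)$ of its constrained maximum.

At that maximum the three sines are equal. So either the angles are equal, or they have the form $(\sigma,\sigma,\pi-\sigma)$. The second form gives at most $1$. Equal angles of modulus at most $\pi/3$ are always available and give at least $3/2$. By compactness, all $|\sigma_j|<2\pi/5$ when $t$ is small. For $q=2$ we have $\sigma_1\equiv-\sigma_0$, and the same bound follows directly.

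Every minimizer thus lies in the box where $|\sigma_j|<2\pi/5$ and $\rho_j$ is close to $U_{00}^{-1/2}$. On this box the Hessian of (7) has an amplitude block $\ge c$, an angle block $\ge ct^2$, and mixed blocks $O(t^2)$. It is therefore positive definite.

On each hyperplane $\sum_j\sigma_j=\text{const}$ the minimizer in the box is consequently unique. Cyclic symmetry forces it to have constant $\rho_j$ and constant $\sigma_j=\sigma$. On such states $G$ is even and strictly convex in $\sigma$, so $\sigma$ takes the allowed value of least modulus. That value is $0$ for even $q$ and $\pm\pi/q$ for odd $q$. These minimizers are exactly (4), and they are nondegenerate.

The symmetries $T_1,T_2,I,\Theta$ send $f_j$ to $f_{j-1}$, $e^{-2\pi ipj/q}f_j$, $f_{-j}$ and $\bar f_j$, respectively. Thus $T_2$ runs through all values of $l$, and $\Theta$ exchanges the two values of $m$ for odd $q$. The state with $l=0$ is fixed by $I$. The operator $T_1T_2^r$ preserves a circle precisely when $m+pr\equiv0\pmod q$, which gives the values of $r$ in the theorem.

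For small nonzero $b_2,b_3,\eta$, each nondegenerate circle continues uniquely. The continued circles have equal energies by symmetry, and compactness excludes other minimizers. This proves (B).

We now turn to the full functional. On periodic states its energy density is

$$
W(u)=\langle u,h_0u\rangle+\varepsilon\big[N(u)-\|u\|^2\big].
$$

Divide the $K$ component of $W'(u)=0$ by $\varepsilon$ and fix the phase. By (B), the implicit function theorem continues each minimizing circle of $G$ to a unique circle of critical points $e^{i\theta}u_\lambda$. We write $u_\lambda=\phi_\lambda+w_\lambda$, with $\phi_\lambda\in K$ and $w_\lambda\perp K$. Then $w_\lambda=O(\varepsilon)$ in $H^2$. By uniqueness the circles inherit the symmetries in (B). They therefore share one energy and carry no net current:

$$
W(u_\lambda)=\mathcal E_0=\varepsilon\min G+O(\varepsilon^2),\qquad\langle u_\lambda,\mathbf Du_\lambda\rangle=0 .\tag{8}
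$$

On $K^\perp$ put $\|\zeta\|_1^2=\langle\zeta,h_0\zeta\rangle$, which is equivalent to the $H^1$ norm. Positivity of $h(\mathbf k)$ at small $\mathbf k$ forces $P\mathbf DP=0$. Hence $|\langle u,\mathbf Du\rangle|\le C\|(1-P)u\|_1\|u\|$, and so $h(\mathbf k)\ge h_0/2-Ck^2$ for all $\mathbf k$. Combining this with (A) gives

$$
h(\mathbf k)\ge c\,(h_0+k^2)\quad\text{in the Brillouin zone.}\tag{9}
$$

To compare an arbitrary state with the crystals, we average it into a slowly varying periodic state. Choose an even Schwartz function $\chi\ge0$ whose Fourier transform satisfies $\hat\chi(0)=1$ and is supported inside the zone. Let $\mathcal A$ be the area of a cell of $\Gamma$. For $\psi=\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}\psi_{\mathbf k}$, with $\psi_{\mathbf k}\in\mathfrak h$, define

$$
\Psi(\mathbf X)=\mathcal A\sum_{\mathbf R\in\Gamma}T_{\mathbf R}\big[\chi(\cdot-\mathbf X)\psi\big]=\sum_{\mathbf k}\hat\chi(\mathbf k)\,e^{i\mathbf k\cdot\mathbf X}\psi_{\mathbf k}\in\mathfrak h .\tag{10}
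$$

The second equality is Poisson summation, which also shows that the weights $\mathcal A\chi(\mathbf r-\mathbf R-\mathbf X)$ sum to one. Since $U$ is convex and invariant, Jensen's inequality gives

$$
\frac12\int_{\mathbb T}U(\psi)\,d\mathbf r\ge\int_{\mathbb T}N(\Psi)\,d\mathbf X .\tag{11}
$$

Below, $\nabla$ applied to $\Psi$ or its parts acts on $\mathbf X$, and $\mathbf D$ acts within the cell.

For the quadratic energy, (A) gives

$$
(1-\hat\chi^2)\big(h(\mathbf k)-\varepsilon\big)\ge c(1-\hat\chi^2)k^2-C\varepsilon k^2\hat\chi^2 .
$$

Here we used that $\varepsilon$ matters only for $k^2=O(\varepsilon)$, where $\hat\chi\approx1$ and $1-\hat\chi^2\le Ck^2$. Consequently

$$
\int\psi^\dagger(H-\varepsilon)\psi\ge c\mathcal R+\int\big\langle\Psi,[\tilde h(-i\nabla)-\varepsilon]\Psi\big\rangle,\qquad \mathcal R=|\mathbb T|\sum_{\mathbf k}(1-\hat\chi^2)k^2\|\psi_{\mathbf k}\|^2 .
$$

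In this formula $\tilde h=h_0+2\mathbf k\cdot\mathbf D+M(\mathbf k)$, with $M=(1-C\varepsilon)k^2$ in the zone. Outside the zone $\Psi$ has no Fourier weight, and we take $M$ to be a large multiple of $k^2$. Then $\tilde h\ge c(h_0+k^2)$ and $|M|\le Ck^2$ for all $\mathbf k$.

Let $w(\mathbf X)$ be any $H^1$ field with values in the span of the $w_\lambda$. Write

$$
\Psi=\phi+w+\zeta,\qquad\phi=P\Psi,\qquad v=\phi+\zeta .
$$

Expand the form of $\tilde h$ as $\langle v,\tilde hv\rangle+\mathrm{Re}\langle2v+w,\tilde hw\rangle$. The first term is at least $c(\|\zeta\|_1^2+\|\nabla v\|^2)$ after integration. In the second, the $h_0$ part equals $\langle\Psi,h_0\Psi\rangle-\|\zeta\|_1^2$, and the $M$ part is controlled by Cauchy–Schwarz. We obtain

$$
\int\psi^\dagger(H-\varepsilon)\psi\ge c\mathcal R+\int\Big\{\langle\Psi,(h_0-\varepsilon)\Psi\rangle-\|\zeta\|_1^2+J+c\|\zeta\|_1^2+c\|\nabla\phi\|^2-C\|\nabla w\|^2\Big\},\tag{12}
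$$

where $J=2\,\mathrm{Re}\langle2v+w,\mathbf D\cdot(-i\nabla)w\rangle$. The term $J$ is linear in gradients and could favour a spiral. We choose $w$ so that it cannot.

Let $d$ be the distance from $\phi$ to the union of the circles $e^{i\theta}\phi_\lambda$, and fix a small $d_0$ independent of $\varepsilon$. For $d<2d_0$ there is a unique decomposition $\phi=e^{i\theta}(\phi_\lambda+\xi)$ with $\|\xi\|=d$ and $\mathrm{Im}\langle\phi_\lambda,\xi\rangle=0$. Take a smooth cutoff $\varrho(d)$ equal to $1$ for $d\le d_0$ and to $0$ for $d\ge2d_0$, and set

$$
w=\varrho(d)\,e^{i\theta}w_\lambda .
$$

Then $\|w\|_1\le C\varepsilon$ and $\|\nabla w\|_1\le C\varepsilon\|\nabla\phi\|$. We claim that at every $\mathbf X$,

$$
|J|\le C\varepsilon\,(d+\|\zeta\|)\,\|\nabla\phi\|,\qquad W(\Psi)-\|\zeta\|_1^2\ge\mathcal E_0+c\,\varepsilon d^2-C\varepsilon\|\zeta\|_1^2 .\tag{13}
$$

Suppose first that $d<d_0$, and rotate the phase to zero at the point considered. Then

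$$
J=2\nabla\theta\cdot\mathrm{Re}\langle2\phi_\lambda+w_\lambda+2\xi+2\zeta,\mathbf Dw_\lambda\rangle .
$$

The part without $\xi$ or $\zeta$ contains $\langle u_\lambda,\mathbf Du_\lambda\rangle-\langle\phi_\lambda,\mathbf D\phi_\lambda\rangle$. This vanishes by (8) and $P\mathbf DP=0$, which proves the bound on $J$.

Since $u_\lambda$ is critical and $\Psi=u_\lambda+\xi+\zeta$,

$$
W(\Psi)-\|\zeta\|_1^2-\mathcal E_0=\varepsilon\big[N(\Psi)-N(u_\lambda)-N'(u_\lambda)(\xi+\zeta)-\|\xi\|^2-\|\zeta\|^2\big].
$$

Insert the convexity bound $N(\Psi)\ge N(u_\lambda+\xi)+N'(u_\lambda+\xi)\zeta$. The terms involving only $\xi$ are at least $cd^2$ by (B), because $d_0$ and $\varepsilon$ are small. The mixed term is at least $-Cd\|\zeta\|_1$. This gives the second bound in (13).

Suppose next that $d\ge d_0$. The bound on $J$ is immediate, because $\phi$ is bounded on the support of $w$. Also

$$
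W(\Psi)-\|\zeta\|_1^2\ge-C\varepsilon\|\zeta\|_1+\varepsilon\big[N(\Psi)-\|\phi\|^2-\|w+\zeta\|^2\big].
$$

For $\phi$ in a fixed ball, use $N(\Psi)\ge N(\phi)-C\|w+\zeta\|$ and $G(\phi)\ge\min G+cd^2$. Outside a large enough ball, use $N(\Psi)\ge c\|\phi\|^4$. In both cases the terms linear in $\|\zeta\|_1$ and the errors $O(\varepsilon^2)$ are absorbed by $\varepsilon d^2\ge\varepsilon d_0^2$ and $C\varepsilon\|\zeta\|_1^2$. This completes the proof of (13).

Combine (11), (12) and (13), and use $2\varepsilon d\|\nabla\phi\|\le\sqrt\varepsilon\,(\varepsilon d^2+\|\nabla\phi\|^2)$. For $\varepsilon$ below a threshold independent of $L$,

$$
F[\psi]-\mathcal E_0|\mathbb T|\ \ge\ c\mathcal R+c\int_{\mathbb T}\big(\|\nabla\phi\|^2+\varepsilon d^2+\|\zeta\|_1^2\big)\,d\mathbf X .\tag{14}
$$

The states $e^{i\theta}u_\lambda$ make the left side zero, so they are minimizers. Conversely, a minimizer has $\mathcal R=0$. Since $|\hat\chi|<1$ away from the origin, it is periodic. Then $d=0$ and $\zeta=0$ identify it as some $e^{i\theta}u_\lambda$. This proves (i). The same states are therefore also the only minimizers at their own fixed particle number.

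The excitation spectrum follows by expanding (14) about $u=u_\lambda$. For a perturbation $e^{i\mathbf k\cdot\mathbf r}z_++e^{-i\mathbf k\cdot\mathbf r}\bar z_-$, write the second variation as $|\mathbb T|\langle z,\mathcal L(\mathbf k)z\rangle$, where $z=(z_+,z_-)$. The Bogoliubov equation is $\mathcal Lz=\omega\Sigma z$, with $\Sigma=\mathrm{diag}(1,-1)$. The phase mode is $z_0=(u,-\bar u)$.

Decompose $z$ into a multiple of $z_0$ and the linearized components $\xi$ and $\zeta$. To second order, (14) gives

$$
\langle z,\mathcal Lz\rangle\ge c(1-\hat\chi^2)k^2\|z\|^2+c\hat\chi^2\big(k^2\|Pz\|^2+\varepsilon\|\xi\|^2+\|\zeta\|^2\big).
$$

The momenta allowed by different tori are dense, so this holds for all $\mathbf k$. Now $\|z\|\le C(\|Pz\|+\|\zeta\|)$, and $k^2\ge c$ wherever $\hat\chi^2\le1/2$. Writing $z_\perp$ for the part of $z$ orthogonal to $z_0$, we find

$$
\langle z,\mathcal L(\mathbf k)z\rangle\ge c\big(k^2\|z\|^2+\varepsilon\|z_\perp\|^2\big).\tag{15}
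$$

For $\mathbf k\ne0$ the operator $\mathcal L$ is thus positive. The frequencies are real, and $\omega_1$ is the minimum of $\langle z,\mathcal Lz\rangle/\langle z,\Sigma z\rangle$ over vectors with positive denominator. Since $\langle z_0,\Sigma z_0\rangle=0$, the denominator is at most $3\|z\|\|z_\perp\|$. Hence $\omega_1\ge c\sqrt\varepsilon|\mathbf k|$.

For the upper bound take $z=z_0+s\Sigma z_0$, with $s=|\mathbf k|/\sqrt\varepsilon\le1$. We have $\mathcal L(0)z_0=0$, and the term linear in $\mathbf k$ vanishes by (8). The numerator is then $O(k^2+\varepsilon s^2)$ and the denominator is $4s\|u\|^2$, so $\omega_1\le C\sqrt\varepsilon|\mathbf k|$.

Finally, the span of the first two modes contains a nonzero $z$ orthogonal to $z_0$. For this vector,

$$
c\varepsilon\|z\|^2\le\langle z,\mathcal Lz\rangle\le\omega_2\langle z,\Sigma z\rangle\le\omega_2\|z\|^2 .
$$

This proves (ii). The only soft branch is the phase mode, so the motion of the vortices relative to the lattice is gapped.

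It remains to change the vortex density. From here on the constants may depend on $\varepsilon$. Let $\psi$ minimize the energy with extra field $\delta$, and write $\nabla_\delta=\nabla-i\mathbf A_\delta$. Comparison with the zero state bounds $\int(|\psi|^2+|(\mathbf D-\mathbf A_\delta)\psi|^2)$ by $C|\mathbb T|$.

Define $\Psi(\mathbf X)$ by the first expression in (10), with $\psi$ replaced by $e^{-i\mathbf A_\delta(\mathbf X)\cdot\mathbf r}\psi$. Then $\Psi$ obeys the magnetic boundary conditions of the field $\delta$, and (11) is unchanged. Define $\phi,w,\zeta$ as before. Because $w$ rotates with the phase of $\phi$, the bounds (13) hold with $\nabla_\delta$ in place of $\nabla$.

To transfer (12) we use Gaussian averaging, an idea familiar from the study of magnetic spectral edges [12]. Inequality (12) holds on the whole plane by the same proof. Drop $\mathcal R$, apply the inequality to the pair $(g_{\mathbf Y}\psi,g_{\mathbf Y}w)$ with

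$$
g_{\mathbf Y}(\mathbf r)=\sqrt{|\delta|/2\pi}\ \exp\big[-i\mathbf A_\delta(\mathbf Y)\cdot\mathbf r-|\delta||\mathbf r-\mathbf Y|^2/4\big],
$$

and integrate over $\mathbf Y\in\mathbb T$. By periodicity, this is the same as integrating $\mathbf X$ over $\mathbb T$ and $\mathbf Y$ over the plane.

At fixed $\mathbf X$, the measure $|g_{\mathbf Y}(\mathbf X)|^2d\mathbf Y$ has total mass one. Under it the vector

$$
\boldsymbol\ell=i\mathbf A_\delta(\mathbf X-\mathbf Y)-|\delta|(\mathbf X-\mathbf Y)/2
$$

is a centred Gaussian with mean square $|\delta|$. With $\mathbf s=\mathbf r-\mathbf X$,

$$
g_{\mathbf Y}(\mathbf r)=g_{\mathbf Y}(\mathbf X)\,e^{-i\mathbf A_\delta(\mathbf X)\cdot\mathbf r}\,e^{\boldsymbol\ell\cdot\mathbf s-|\delta|s^2/4}.
$$

The last factor equals $1+\boldsymbol\ell\cdot\mathbf s$, and its gradient equals $\boldsymbol\ell$, up to errors of root mean square at most $C|\delta|(1+s^2)$.

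The right side of (12) is a quadratic form in $\Psi,\mathbf D\Psi,\nabla\Psi,w,\nabla w$. Since $\chi$ decays rapidly, each of these quantities, formed from the pair, equals $g_{\mathbf Y}(\mathbf X)$ times a sum of three terms:

- its covariant counterpart, formed from $(\psi,w)$ with $\nabla_\delta$;
- a term linear in $\boldsymbol\ell$;
- a remainder of order $\delta$.

The norms involved are controlled by the bound on $\psi$ above. In the quadratic form, the terms of first order in $\boldsymbol\ell$ average to zero. All other corrections are $O(|\delta||\mathbb T|)$ by Cauchy–Schwarz. The left side averages exactly to the quadratic energy in the field $\Omega+\delta$, plus $|\delta|\int|\psi|^2$.

Thus (12) holds covariantly up to $C|\delta||\mathbb T|$, and the argument leading to (14) gives

$$
|\mathbb T|\,[\mathcal E(\delta)-\mathcal E_0]\ge c\int\big(\|\nabla_\delta\phi\|^2+d^2\big)-C|\delta||\mathbb T| .
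$$

The scalar field $\Phi=\varrho(d)e^{i\theta}$ satisfies $|\nabla_\delta\Phi|\le C\|\nabla_\delta\phi\|$ and $(1-|\Phi|^2)^2\le Cd^2$. The last integral therefore bounds a positive multiple of

$$
\int|\nabla_\delta\Phi|^2+\tfrac12(1-|\Phi|^2)^2 .\tag{16}
$$

We use the following known result [13]. Minimize (16) on a square with $\Phi=0$ on its boundary, divide by the area, and let the side tend to infinity. For small $\delta$ the limit lies between two positive multiples of $|\delta|\ln(1/|\delta|)$.

A field on the torus can be continued over the plane and cut off at the edge of a large square. The lower estimate therefore holds on every torus. The logarithm dominates $C|\delta|$, which proves the lower bound in (5).

For the upper bound take $\psi=\Phi u_\lambda$, as in Ref. [14]. The Gross–Pitaevskii equation for $u_\lambda$ shows that the excess energy is exactly

$$
\int|u_\lambda|^2|\nabla_\delta\Phi|^2+2\,\mathbf j\cdot\mathrm{Im}(\bar\Phi\nabla_\delta\Phi)+\tfrac\varepsilon2U(u_\lambda)(1-|\Phi|^2)^2,\qquad \mathbf j=\mathrm{Re}\,u_\lambda^\dagger\mathbf Du_\lambda .
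$$

The current $\mathbf j$ is periodic and divergence free, and it has mean zero by (8). It therefore has a bounded stream function. Moreover,

$$
|\mathrm{curl}\,\mathrm{Im}(\bar\Phi\nabla_\delta\Phi)|\le|\nabla_\delta\Phi|^2+|\delta||\Phi|^2 .
$$

After integrating by parts, the excess is at most $C$ times (16), plus $C|\delta||\mathbb T|$. Tiling a large torus with the minimizers on squares gives the upper bound in (5). The theorem is proved.

Equation (5) is the precise sense in which the vortex system is incompressible. Adding or removing one circulation quantum corresponds to $\delta=\pm2\pi/|\mathbb T|$ and costs at least $c\ln|\mathbb T|$. The energy density has infinite one-sided slopes at the rational ratio. That ratio therefore remains a strict local minimum when any Lipschitz function of the vortex density is added to the energy.

The theorem concerns the homogeneous planar mean-field model, and its smallness thresholds depend on $p$ and $q$. It does not cover the strongly interacting trapped cloud simulated in Ref. [4], and it does not give plateau widths in a trap. Anisotropy was used only to verify (B). Our proof of (A) also applies when $a_1=a_2$ and $b_1=b_2$. For that lattice, with small $b_3$ and $\eta$, crystallization, the gap and the cusp follow whenever the quartic polynomial $G$ in $q$ variables satisfies (B). This is automatic for $\nu=2,4,6,\dots$

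Experimentally, the states can be identified by their periods $(a_1,ra_2)$ and $(0,qa_2)$, which determine the superlattice peaks of a density image. Even denominators give rows displaced by half a period. Odd denominators $q\ge3$ give two mirror-image crystals, so the condensate breaks a reflection symmetry spontaneously. Bragg spectroscopy should show one linear sound branch, with all other branches above a gap of at least a fixed fraction of the chemical potential $\varepsilon$.

In conclusion, the four charge-flux ratios observed numerically in Ref. [4] belong to a family that includes every positive rational number. At each ratio there are flux lattices for which an explicit vortex crystal is the exact ground state at all system sizes, is gapped apart from sound, and is incompressible. Whether (B) holds at large denominators for an isotropic lattice remains open.

---

[1] S. Tung, V. Schweikhard and E. A. Cornell, Phys. Rev. Lett. **97**, 240402 (2006); R. A. Williams, S. Al-Assam and C. J. Foot, Phys. Rev. Lett. **104**, 050404 (2010).

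[2] S. Teitel and C. Jayaprakash, Phys. Rev. Lett. **51**, 1999 (1983).

[3] N. R. Cooper, Phys. Rev. Lett. **106**, 175301 (2011); N. R. Cooper and J. Dalibard, EPL **95**, 66004 (2011).

[4] T. P. Simula, *Synthetic charge-flux quantum liquids*, arXiv:1201.4636.

[5] J. W. Reijnders and R. A. Duine, Phys. Rev. Lett. **93**, 060401 (2004); D. S. Goldbaum and E. J. Mueller, arXiv:0809.2078.

[6] L. Balents, L. Bartosch, A. Burkov, S. Sachdev and K. Sengupta, Phys. Rev. B **71**, 144508 (2005).

[7] S. Powell, R. Barnett, R. Sensarma and S. Das Sarma, Phys. Rev. Lett. **104**, 255303 (2010); Phys. Rev. A **83**, 013612 (2011).

[8] G. Di Fratta and V. V. Slastikov, arXiv:2611.17543; Q. Cheng, arXiv:2612.12459; *Vortex crystallization in rapidly rotating Bose–Einstein condensates: I*, arXiv:2612.25476. These build on OpenAI, *An atomic certificate for triangular-lattice universal optimality* (preprint, 2026). None of them is used in our proof.

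[9] S. Alama, A. J. Berlinsky and L. Bronsard, arXiv:math/0010111.

[10] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[11] A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957).

[12] J. Bellissard, Commun. Math. Phys. **160**, 599 (1994).

[13] A. Kachmar, J. Funct. Anal. **261**, 3328 (2011), arXiv:1010.1896, building on E. Sandier and S. Serfaty, Rev. Math. Phys. **12**, 1219 (2000); see also B. Helffer and A. Kachmar, arXiv:1609.08877, Sec. 5.2.

[14] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
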